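# Normalization for Fitch-Style Modal Calculi with Sums and Left Adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valliappan, Ruch and Tomé Cortiñas proved $\beta\eta$-normalization for four Fitch-style calculi with function types and a necessity modality. We extend their theorem to calculi that also have products, sums and the left adjoint of necessity, each with its full $\eta$-law. We allow several modalities and any finite set of axioms $\Box_a A\Rightarrow\Box_{b_1}\cdots\Box_{b_n}A$. Equivalence in these calculi is decidable, and normal forms have the subformula property. Normalization takes place in a possible-world model with a single world, and inequivalent terms are separated by a finite such model. The theorem cannot be extended to the empty type. With that type, possible-world semantics is equationally incomplete for every choice of axioms, and equivalence is undecidable for some choice.

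## 1 Introduction

A Fitch-style calculus types a necessity modality $\Box$ by placing locks in the context. The body of a $\mathsf{box}$ is checked behind a new lock, and $\mathsf{unbox}$ reaches back across locks. The logic depends on how many locks may be crossed: exactly one for IK, at most one for IT, at least one for IK4, and any number for IS4. Valliappan, Ruch and Tomé Cortiñas [22] normalize these four calculi up to $\beta\eta$-equivalence. They use normalization by evaluation (NbE) [4] in a possible-world model, and their types are built from a base type, functions and $\Box$.

The calculi of Clouston [6] have more types. They include sums and a modality $\blacklozenge$, left adjoint to $\Box$, which turns the lock into a type former. Both are obstacles to normalization. The full $\eta$-law for sums,
$$t[s/z]\;\sim\;\mathsf{case}\ s\ \mathsf{of}\ x.\,t[\mathsf{in}_1x/z];\ y.\,t[\mathsf{in}_2y/z],$$
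lets a case analysis be duplicated, discarded, and moved across binders and locks. The extension with Booleans sketched in [22] has only the instance $t=z$ and commuting conversions. As for $\blacklozenge$, Clouston observed that his normal terms fail the subformula property. We know of no earlier decision procedure for the full equational theory of either extension.

We treat both extensions together, for any number of modalities and any axioms of the form
$$\Box_aA\Rightarrow\Box_{b_1}\cdots\Box_{b_n}A\qquad(n\ge 0).$$
The axioms T and 4 are the cases $n=0$ and $n=2$ for a single modality.

Section 2 explains the method. In Section 3 we construct an NbE model with one world and prove that it yields a complete and adequate normalization function (Theorem 10). In Section 4 we deduce decidability, prove the finite model property, and show that adding axioms never identifies old terms (Theorems 11–13).

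The one remaining connective of intuitionistic logic is the empty type. In Section 5 we show that it has to be excluded: completeness then fails already for the four logics above, and decidability fails for a fixed finite set of axioms (Theorems 14 and 15). We do not settle decidability with the empty type for those four particular logics.

## 2 Main Idea

**One World.** The accessibility relation of a possible-world model is proof relevant. A frame with a single world therefore still has a set $E$ of accessibility proofs, and it interprets
$$\blacklozenge X=X\times E,\qquad \Box X=E\to X .$$
Such a model validates many formulas that are not provable. We show that it need not validate any unprovable *equation* between terms.

**Normal Forms as Tables.** The order of case analyses in a term is immaterial. We therefore record the body of an abstraction as a finite table, which gives a result for each way of answering the analyses. Following Altenkirch et al. [2], an analysis stays under a binder only if it mentions the bound name. Here this also applies to locks, which receive names of their own.

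We regard the elimination of $\blacklozenge$ as a case analysis with one branch. It attaches a new past to the context, so contexts become trees. Two terms with the same table are equivalent, and a reducibility argument shows that every term has a table.

**Reading Tables from the Model.** To interpret a stuck term of sum type in sets, we must choose a summand. We let a random oracle make all these choices. A table under a binder then reveals all of its rows when it is applied to many fresh names, because different names ask disjoint sets of questions. A term's normal form can thus be read from its denotation. Counting the names needed gives finite models.

## 3 Possible-World Semantics and NbE

### 3.1 Terms and Equational Theory

**Definition 1 (Signature).** A *signature* is a finite set $M$ of modalities with a set of words $L_a\subseteq M^*$ for each $a\in M$, such that

- $a\in L_a$, and
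- $\sigma_1\cdots\sigma_n\in L_a$ whenever $b_1\cdots b_n\in L_a$ and $\sigma_j\in L_{b_j}$ for all $j$.

A word $b_1\cdots b_n\in L_a$ stands for the axiom $\Box_aA\Rightarrow\Box_{b_1}\cdots\Box_{b_n}A$. Any set of axioms generates a signature when read as context-free productions. With one modality a word is just its length, and IK, IT, IK4 and IS4 correspond to $\{1\}$, $\{0,1\}$, $\{1,2,\dots\}$ and $\mathbb N$.

We fix a signature. Types and contexts are as follows, where $\iota$ ranges over base types:
$$A::=\iota\mid 1\mid A\times B\mid A\Rightarrow B\mid A+B\mid\Box_aA\mid\blacklozenge_aA,\qquad \Gamma::=\cdot\mid\Gamma,x:A\mid\Gamma,\mathsf{lock}_a .$$
We write $e:\Delta\lhd_a\Gamma$ if $\Gamma$ extends $\Delta$ and the added locks spell a word in $L_a$. A variable may be used if no lock follows it. Products, functions and injections have their usual rules. The remaining rules are those of [6], with the explicit accessibility premise of [22]:
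$$\frac{\Gamma,\mathsf{lock}_a\vdash t:A}{\Gamma\vdash\mathsf{box}\,t:\Box_aA}\qquad
\frac{\Delta\vdash t:\Box_aA\quad e:\Delta\lhd_a\Gamma}{\Gamma\vdash\mathsf{unbox}\,t\,e:A}\qquad
\frac{\Delta\vdash t:A\quad e:\Delta\lhd_a\Gamma}{\Gamma\vdash\mathsf{dia}\,t\,e:\blacklozenge_aA}$$
$$\frac{\Gamma\vdash t:\blacklozenge_aA\quad x:A,\mathsf{lock}_a\vdash t':B}{\Gamma\vdash\mathsf{let\ dia}\ x=t\ \mathsf{in}\ t':B}\qquad
\frac{\Gamma\vdash t:A_1+A_2\quad \Gamma,x:A_i,\Gamma'\vdash t_i:B\ \ (i=1,2)}{\Gamma,\Gamma'\vdash\mathsf{case}\ t\ \mathsf{of}\ x.t_1;\,x.t_2:B}$$

For $\sigma=b_1\cdots b_n$ we write $\blacklozenge_\sigma=\blacklozenge_{b_n}\circ\cdots\circ\blacklozenge_{b_1}$.

**Definition 2 (Model).** A *model* is a Cartesian closed category with binary coproducts, an object for each base type, adjunctions $\blacklozenge_a\dashv\Box_a$, and natural transformations $\theta_{a,\sigma}:\blacklozenge_\sigma\to\blacklozenge_a$ for $\sigma\in L_a$. We require $\theta_{a,a}=\mathrm{id}$ and
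$$\theta_{a,\sigma_1\cdots\sigma_n}=\theta_{a,b_1\cdots b_n}\circ(\theta_{b_n,\sigma_n}*\cdots*\theta_{b_1,\sigma_1}),$$
where $*$ is horizontal composition.

For IS4 this says that $\blacklozenge$ is a monad, or equivalently that $\Box$ is a comonad. Terms are interpreted as in [6]. A lock is interpreted by $\blacklozenge_a$, and $e:\Delta\lhd_a\Gamma$ by a projection $[\![\Gamma]\!]\to\blacklozenge_\sigma[\![\Delta]\!]$ followed by $\theta_{a,\sigma}$.

We write $t\sim t'$ if $t$ and $t'$ are equal in every model. This relation contains the $\beta$-laws and the full $\eta$-laws of all connectives. On the calculi of [22] it is the equivalence studied there. Indeed, that equivalence is sound for all models, and it is complete for their NbE models, which are presheaf categories and so have coproducts.

Equivalently, $t\sim t'$ means equality in the free model $\mathcal F$. The objects of $\mathcal F$ are the types. Its morphisms are expressions modulo the equations of a model, and they are built from:

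- the combinators for categories, products, exponentials and coproducts;
- the functorial action $\blacklozenge_ah$ and the transformations $\theta_{a,\sigma}$;
- the counit $\varepsilon:\blacklozenge_a\Box_aA\to A$ and the transpose $h^\sharp:A\to\Box_aB$ of $h:\blacklozenge_aA\to B$.

Abstracting a context with $\lambda$ and $\mathsf{box}$ preserves and reflects equality in every model. It therefore suffices to normalize closed terms, which we regard as morphisms $1\to A$ of $\mathcal F$.

### 3.2 Possible-World Semantics

By a *possible-world model* we mean a model whose underlying category is a presheaf category. This includes the models of [22] and of Kavvos [17].

**Definition 3 (One-world model).** A *one-world model* consists of a set for each base type, sets $E_a$, and operations
$$\mu_{a,b_1\cdots b_n}:E_{b_1}\times\cdots\times E_{b_n}\to E_a\qquad(b_1\cdots b_n\in L_a)$$
that are associative and satisfy $\mu_{a,a}=\mathrm{id}$. It determines a model in sets with $\blacklozenge_aX=X\times E_a$, $\Box_aX=E_a\to X$ and $\theta=\mathrm{id}\times\mu$. It is *finite* if the given sets are finite.

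For IK the modal structure is a set $E$, and for IS4 it is a monoid.

### 3.3 Codes and Tree Contexts

**Codes.** A *sort* is a type or a modality. We take countably infinitely many names of each sort and define sorted *codes* inductively:
$$\begin{array}{ll}
\text{edges}& d::=e\mid n.0\\
\text{neutrals}& n::=x\mid n.i\mid n\,v\mid\pi_in\mid\mathsf{unbox}(n,p)\\
\text{values}& v::=\mathsf{up}\,n\mid()\mid(v,v')\mid\mathsf{in}_iv\mid\mathsf{dia}(p,v)\mid\lambda x.F\mid\mathsf{box}\,e.F
\end{array}$$
Here $x$ is a name whose sort is a type, $e$ is a name whose sort is a modality, and $\mathsf{up}$ applies only at base types. An *$a$-list* is a list of edge codes whose sorts spell a word in $L_a$. At the types $\Box_aA$ and $\blacklozenge_aA$, the argument $p$ is an $a$-list.

A *query* is a neutral $n$ of one of two kinds:

- If $n$ has type $A_1+A_2$, its *answers* are $1$ and $2$.
- If $n$ has type $\blacklozenge_aA_1$, its only answer is $1$, and $n.0$ is an edge code of sort $a$.

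In both cases $n.i$ has type $A_i$ for each answer $i$.

An *oracle* $\omega$ assigns an answer to every query. A *table* $F$ is a function from oracles to value codes of one type that depends on only finitely many queries. We represent it by the set of queries on which it really depends, together with its value for each combination of answers to them. We write $F|_{n=i}$ for the table obtained by fixing one answer.

In $\lambda x.F$ and $\mathsf{box}\,e.F$, the bound name must occur in every query on which $F$ depends. Codes are taken up to renaming of bound names, and "occurs" always means "occurs free". Codes are finite objects with decidable equality.

**Tree Contexts.** A *tree context* $W$ is a finite directed graph whose underlying undirected graph is a tree. Each edge is labelled by an edge code. Each node carries finitely many variables, labelled by neutrals of the form $x$ or $n.i$. All labels are distinct.

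The *past* of a node $u$ consists of the nodes with a directed path to $u$, including $u$ itself. An *$a$-path* is a directed path whose labels form an $a$-list, and we use the same letter for the path and the list. We define an object of $\mathcal F$ by
$$[\![W,u]\!]=\prod_{\text{variables of type }A\text{ at }u}A\ \times\prod_{\text{edges }w\to u\text{ of sort }a}\blacklozenge_a[\![W,w]\!].$$
A *term at $u$* is a morphism of $\mathcal F$ out of $[\![W,u]\!]$. We write $W\subseteq W'$ for a label-preserving embedding, and we silently weaken terms along the resulting projections.

A name is *fresh* for $W$ if it occurs in no label. A query $n$ is *opened* in $W$ if some label is $n.0$, $n.1$ or $n.2$. There are three ways to extend $W$ at a node $w$:

- $W+x$ adds a variable at $w$, labelled by a fresh name.
- $W+e$ adds a node $w'$ and an edge $w\to w'$, labelled by a fresh name.
- $W+(n{=}i)$ opens an unopened query. For a sum it adds the variable $n.i$ at $w$, and we put $c_i=\mathsf{in}_i(n.i)$. For $\blacklozenge_a$ it adds a node carrying the variable $n.1$ and an edge $n.0$ from that node to $w$, and we put $c_1=\mathsf{dia}_{n.0}(n.1)$, as defined next.

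An $a$-path $p$ from $w$ to $u$ gives a morphism $\hat p:[\![W,u]\!]\to\blacklozenge_a[\![W,w]\!]$, namely a projection followed by $\theta$. For a term $f$ at $w$ we put
$$\mathsf{dia}_pf=\blacklozenge_af\circ\hat p,\qquad \mathsf{unbox}_pf=\varepsilon\circ\mathsf{dia}_pf,$$
the latter when $f$ has type $\Box_aA$. The operations $\lambda$ and $\mathsf{box}$ are currying and transposition.

Now let $w$ be in the past of $u$, let $g$ be a term at $w$, and add a variable $z$ of the same type at $w$. As a functor of the type of $z$, the object $[\![W+z,u]\!]$ is a composite of functors $X\times-$ and $\blacklozenge_a$. We substitute $g$ in a term $h$ at $u$, writing $h[g/z]$, by applying the functors along the path from $w$ to $u$ to $\langle\mathrm{id},g\rangle$ and precomposing.

These functors are left adjoints. Hence, if $z$ has the type of a query $n$, then $[\![W+z,u]\!]$ is the coproduct of the objects $[\![W+(n{=}i),u]\!]$. This coproduct is unary for $\blacklozenge_a$. So for terms $f_i$ at $u$ in $W+(n{=}i)$ there is a unique $h$ with $h[c_i/z]=f_i$ for all $i$. We define $\mathsf{case}_g(f_i)_i=h[g/z]$. In other words, for every $h$,
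$$h[g/z]=\mathsf{case}_g\big(h[c_i/z]\big)_i.\tag{$\eta$}$$
By functoriality and naturality, all these operations commute with weakening and substitution.

**Equations.** Let $\Theta$ be a set of equations $g=g'$, each between two terms at one node. On terms at $u$, we let $\approx_\Theta$ be the least equivalence relation with $h[g/z]\approx_\Theta h[g'/z]$ for all $h$ and all equations of $\Theta$ located in the past of $u$.

**Lemma 1 (Congruence).**

1. The relation $\approx_\Theta$ is preserved by weakening, by composition with morphisms of $\mathcal F$, and by pairing, $\mathsf{dia}_p$, $\lambda$, $\mathsf{box}$ and $\mathsf{case}$. For arguments in larger contexts, $\Theta$ is weakened.
2. In $W+(n{=}i)$ we have $\mathsf{case}_g(f_j)_j\approx f_i$ modulo the equation $g=c_i$.
3. Let $f$ be a term in $W$. If $f\approx f_i$ modulo $\Theta\cup\{g=c_i\}$ for every answer $i$, then $f\approx_\Theta\mathsf{case}_g(f_i)_i$.

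*Proof.* Part 1 holds because the operations commute with substitution. Part 2 is the step $h[g/z]\approx h[c_i/z]$.

For part 3, $(\eta)$ gives $f=\mathsf{case}_g(f)_i$. We change the branches into the $f_i$ one generating step at a time. Steps from $\Theta$ are covered by part 1. A step from the new equation exchanges $h[g/z]$ and $h[c_i/z]$ in branch $i$, and we show that this does not change the whole term.

Let $k$ be the case analysis on the variable $z$ with $h$ as branch $i$ and the other branch, if any, unchanged. Then $k[g/z]$ is the term with $h[g/z]$ in branch $i$. On the other hand $k[c_i/z]=h[c_i/z]$, and $k[c_j/z]$ is the other branch for $j\neq i$. By $(\eta)$, $k[g/z]$ is also the term with $h[c_i/z]$ in branch $i$. ∎

### 3.4 Normal Forms

The judgement $W\vdash_uf\Downarrow c$ says that the term $f$ at $u$ has a normal form with code $c$, where $c$ is a neutral, a value or a table. The rules are as follows. We omit $W$ and $u$ where they do not change, and $p$ is an $a$-path from $w$ to $u$ for the relevant modality $a$.
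$$\frac{\ell\text{ labels a variable at }u}{\vdash_u\ell\Downarrow\ell}\qquad
\frac{g\Downarrow n\quad f\Downarrow v}{g\,f\Downarrow n\,v}\qquad
\frac{g\Downarrow n}{\pi_ig\Downarrow\pi_in}\qquad
\frac{\vdash_wg\Downarrow n}{\vdash_u\mathsf{unbox}_pg\Downarrow\mathsf{unbox}(n,p)}$$
$$\frac{g\Downarrow n}{g\Downarrow\mathsf{up}\,n}\qquad
\frac{}{()\Downarrow()}\qquad
\frac{f\Downarrow v\quad f'\Downarrow v'}{(f,f')\Downarrow(v,v')}\qquad
\frac{f\Downarrow v}{\mathsf{in}_if\Downarrow\mathsf{in}_iv}\qquad
\frac{\vdash_wf\Downarrow v}{\vdash_u\mathsf{dia}_pf\Downarrow\mathsf{dia}(p,v)}$$
$$\frac{W+x\vdash_uf\Downarrow F}{W\vdash_u\lambda x.f\Downarrow\lambda x.F}\qquad
\frac{W+e\vdash_{u'}f\Downarrow F}{W\vdash_u\mathsf{box}\,f\Downarrow\mathsf{box}\,e.F}$$
$$\frac{f\Downarrow v}{f\Downarrow(\omega\mapsto v)}\ \text{Leaf}\qquad
\frac{W\vdash_wg\Downarrow n\qquad W+(n{=}i)\vdash_uf_i\Downarrow F_i\ \text{ for all answers }i}{W\vdash_u\mathsf{case}_g(f_i)_i\Downarrow(\omega\mapsto F_{\omega(n)}(\omega))}\ \text{Case}$$

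In Case, the node $w$ is in the past of $u$, and the query $n$ is unopened in $W$ and is opened at $w$. The *outer queries* of a table derivation are those of the Case steps reached from its conclusion through branch premises. In the two binder rules, the extension is made at $u$, and *the bound name must occur in every outer query of the premise*.

A table depends only on the outer queries of its derivation, and none of these is opened in the context. In particular, $F_i=F|_{n=i}$ in Case, where $F$ is the table of the conclusion. Derivations are invariant under permutations of names, so bound names can be chosen fresh. The *size* of a derivation is its number of rule instances.

**Lemma 2 (Weakening).** Let $W\subseteq W'$. A derivation over $W$ gives a derivation of the same size and code over $W'$. For tables we assume that no outer query is opened in $W'$. Moreover, in a given context a neutral is derivable at no more than one node.

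*Proof.* The first claim follows by induction, choosing bound names fresh for $W'$. The outer queries under a binder contain its name, so they are not opened in the extended context. In Case, the outer queries of a branch differ from $n$, so they remain unopened in $W'+(n{=}i)$.

For the second claim, a label determines the node of its variable. Application and projection keep the node, and the node of $\mathsf{unbox}(n,p)$ is determined by $p$ and the node of $n$. ∎

The next lemma serves both to move a query out of a $\lambda$ and to move it out of a $\mathsf{box}$.

**Lemma 3 (Strengthening).** Let $W\subseteq V$, and let $x$ be a name of any sort that occurs in every label of $V$ outside $W$. Suppose that a code $c$ not containing $x$ is derivable at $u$ in $V$.

1. If $c$ is a neutral, then $u$ belongs to $W$.
2. If $u$ belongs to $W$, then $c$ is derivable at $u$ in $W$. For a table, the new outer queries are among the old ones.

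*Proof.* We use induction on the derivation, for all $W$ and $V$. Labels without $x$ belong to $W$, and so do their nodes. This handles variables, and it shows that the paths in $\mathsf{unbox}$ and $\mathsf{dia}$ stay in $W$. For a binder, we choose its name $y\ne x$ and use $W+y\subseteq V+y$. The only other rule that is not immediate is Case, with query $n$ and table $F$. Each $F_i=F|_{n=i}$ is free of $x$.

If $n$ contains $x$, then $F$ does not depend on $n$, so $F=F_1$. The labels added by opening $n$ contain $x$, and we apply the induction hypothesis to $W\subseteq V+(n{=}1)$.

Otherwise $n$ is derivable in $W$ by induction. The path from its node to $u$ lies in $W$, because $W$ is a connected part of a tree. We apply the induction hypothesis to $W+(n{=}i)\subseteq V+(n{=}i)$ and conclude with Case. ∎

**Lemma 4 (Uniqueness).** If $W\vdash_uf\Downarrow c$ and $W\vdash_uf'\Downarrow c$, then $f=f'$.

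*Proof.* We use induction on the sum of the sizes of the two derivations $D$ and $D'$. For neutrals and values, the code and $u$ determine the last rule and the codes and nodes of its premises, once bound names are made to agree. The case of two Leaf steps is also immediate.

By symmetry, we may now suppose that $D$ ends in Case, with $g\Downarrow n$ and branches $f_i\Downarrow F|_{n=i}$. For each answer $i$ we turn $D'$ into a derivation, no larger than $D'$, of
$$W+(n{=}i)\vdash_uf'_i\Downarrow F|_{n=i},\qquad\text{where }f'\approx f'_i\text{ modulo }g=c_i.$$
We do this by recursion along the outer Case steps of $D'$.

- A Leaf is weakened.
- A Case on a query other than $n$ is kept. Its neutral premise is weakened, its branches are treated recursively, and Lemma 1(1) applies.
- A Case on $n$, say with $g'\Downarrow n$, is replaced by its $i$-th branch. By Lemma 2, the derivation of $g\Downarrow n$ weakens to the current context and lies at the same node as that of $g'$. The induction hypothesis gives $g=g'$, so Lemma 1(2) applies.

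The induction hypothesis now gives $f_i=f'_i$. By Lemma 1(3) with $\Theta=\emptyset$, we have $f'=\mathsf{case}_g(f'_i)_i=f$. ∎

### 3.5 Existence of Normal Forms

A *state* is a tree context generated from a single bare node by the three extensions, where a query may be opened only at a node at which it is derivable.

By Lemmas 2 and 4, each query $n$ opened in a state $W$ is derivable at the node where it was opened, at no other node, and by a unique term $g$. Let $\Theta_W$ consist of the corresponding equations $g=c_i$, and write $\approx$ for $\approx_{\Theta_W}$. By the same lemmas, an embedding of states preserves these equations, and hence $\approx$. Adding a name adds no equation, and opening a query adds exactly one.

A *cover* of $(W,u)$ is a finite tree of states with root $W$. The children of an inner state $V$ are the states $V+(n{=}i)$, for one query $n$ that is opened in the past of $u$. A property holds *locally* if it holds at all leaves of some cover. We use two operations on covers.

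- *Composition.* Covers of the leaves of a cover can be grafted onto it. A cover at a node in the past of $u$ is also a cover at $u$.
- *Restriction.* A cover of $(W,u)$ restricts to any state $W'\supseteq W$. We follow the cover, opening each query that is not yet opened and taking the recorded answer to each query that is. By Lemma 2, a query of the latter kind was opened at the expected node. So every leaf of the result contains a leaf of the original cover.

A term is *locally normal* if, locally, it is related by $\approx$ to a term with a value derivation.

**Lemma 5 (Hoisting).** Let $W$ be a state. If $f$ is locally normal at $(W+x,u)$, then $\lambda x.f$ is locally normal at $(W,u)$. If $f$ is locally normal at $(W+e,u')$, then $\mathsf{box}\,f$ is locally normal at $(W,u)$.

*Proof.* We write $x$ for the new name in both cases, and $u'=u$ in the first. Let $Q$ be the finite set of queries of the given cover that do not contain $x$. Starting from $W$, open queries from $Q$ that are derivable in the past of $u$ for as long as possible. This yields a cover of $(W,u)$. Let $W'$ be one of its leaves. The name $x$ is still fresh for $W'$.

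Restrict the given cover to $W'+x$. We claim that every query opened by the restricted cover contains $x$. If not, take the first query $n$ on some branch that does not. It is derivable in the past of $u'$, in a state whose labels outside $W'$ all contain $x$. By Lemma 3 it is derivable in $W'$, at a node that is then in the past of $u$. It also belongs to $Q$ and is unopened in $W'$. This contradicts the choice of $W'$.

At each leaf of the restricted cover, $f$ is related to a term with a value derivation. Leaf and Case assemble these into a derivation $W'+x\vdash_{u'}f'\Downarrow F$ whose outer queries all contain $x$. Lemma 1(3) gives $f\approx f'$. The binder rule applies to $f'$, and Lemma 1(1) finishes the proof. ∎

For states $W$ we define sets $R_A(W,u)$ of *reducible* terms at $u$, by induction on $A$. A term $f$ is reducible under the following conditions.

| Type | Condition |
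|---|---|
| $\iota$ | locally $f\approx g$ for some $g$ with a neutral derivation |
| $1$ | none |
| $A\times B$ | $\pi_1f$ and $\pi_2f$ are reducible |
| $A\Rightarrow B$ | $f\,r\in R_B(W',u)$ for all states $W'\supseteq W$ and all $r\in R_A(W',u)$ |
| $\Box_aA$ | $\mathsf{unbox}_pf\in R_A(W',w)$ for all states $W'\supseteq W$ and all $a$-paths $p$ from $u$ to $w$ in $W'$ |
| $A_1+A_2$ | locally $f\approx\mathsf{in}_ir$ with $r$ reducible |
| $\blacklozenge_aA$ | locally $f\approx\mathsf{dia}_pr$ with $r$ reducible at the source of $p$ |

**Lemma 6 (Reducibility).**

1. Reducibility is preserved by $\approx$ and by weakening, and a locally reducible term is reducible.
2. If $h:A\to B$ is a morphism of $\mathcal F$ and $f$ is reducible, then $h\circ f$ is reducible.
3. Terms with a neutral derivation are reducible, and reducible terms are locally normal.

*Proof.* *Part 1* is by induction on the type. Closure under $\approx$ follows from Lemma 1(1). At $\iota$, sums and $\blacklozenge_a$, weakening follows by restricting covers, and locality by composing them. At function types and $\Box_a$, weakening holds by definition. For locality at these types, restrict the cover to $W'$ and use locality at the result type. In the case of $\Box_a$, the restricted cover is also a cover at the target of $p$. Products are treated componentwise.

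*Part 2* is by induction on an expression for $h$. The combinators for categories, products and exponentials, and the injections, follow from the definitions and weakening. For a copairing, locally $[h_1,h_2]\circ f\approx h_i\circ r$, and part 1 applies. The modal combinators follow in the same way from
$$\blacklozenge_ah\circ\mathsf{dia}_pr=\mathsf{dia}_p(h\circ r),\qquad
\varepsilon\circ\mathsf{dia}_pr=\mathsf{unbox}_pr,\qquad
\mathsf{unbox}_p(h^\sharp\circ f)=h\circ\mathsf{dia}_pf.$$
Finally, let $h=\theta_{a,b_1\cdots b_n}$. Composing covers, we find that locally $f\approx\mathsf{dia}_{p_n}\cdots\mathsf{dia}_{p_1}r$, with $r$ reducible and each $p_j$ a $b_j$-path. The concatenation $p_1\cdots p_n$ is an $a$-path by Definition 1. Naturality and Definition 2 give
$$\theta_{a,b_1\cdots b_n}\circ\mathsf{dia}_{p_n}\cdots\mathsf{dia}_{p_1}r=\mathsf{dia}_{p_1\cdots p_n}r,$$
also when $n=0$.

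*Part 3* is by simultaneous induction on the type. Suppose first that $g\Downarrow n$.

- At $\iota$ and $1$ there is nothing to show.
- At products and $\Box_a$, each elimination of $g$ is again neutral.
- At a function type, a reducible argument $r$ is locally related to some $r'$ with a value derivation. Then $g\,r'$ is neutral and hence reducible, so $g\,r$ is reducible by part 1.
- At a sum or $\blacklozenge_a$, open $n$ unless it is already opened. Then $g\approx c_i$, and the variable $n.i$ is reducible by induction.

Suppose next that $f$ is reducible. At $\iota$ and $1$ it is clearly locally normal. At products, sums and $\blacklozenge_a$, we combine the covers given by the induction hypothesis. At a function type, a fresh variable $x$ is reducible, so $f\,x$ is locally normal, and Lemma 5 applies to $f=\lambda x.f\,x$. At $\Box_a$, a fresh edge $e$ of sort $a$ is an $a$-path, so $\mathsf{unbox}_ef$ is locally normal, and Lemma 5 applies to $f=\mathsf{box}(\mathsf{unbox}_ef)$. ∎

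**Proposition 7.** Every closed term $t$ has a value derivation $\vdash t\Downarrow v$ over the bare node.

*Proof.* By Lemma 6(2), $t=t\circ()$ is reducible, so it is locally normal. No neutral is derivable over the bare node. Hence the only cover is the trivial one, and $\approx$ is equality. ∎

### 3.6 NbE Model

Let $\mathcal N$ be the following one-world model:

- $[\![\iota]\!]$ is the set of neutral codes of type $\iota$;
- $E_a$ is the set of $a$-lists;
- the operations $\mu$ are concatenation.

Every type denotes a nonempty set.

An *abstraction* is a code $\lambda x.F$ or $\mathsf{box}\,e.F$. For a name $y$ of the appropriate sort that does not occur in it, let $F[y]$ be its table with the bound name changed to $y$. Given an oracle $\omega$, we say that $y$ *separates* two abstractions with tables $F$ and $F'$ if it occurs in neither abstraction and $F[y](\omega)\neq F'[y](\omega)$.

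**Lemma 8.** Choose the answers of $\omega$ uniformly and independently. Consider two distinct abstractions of the same type, whose tables depend on $q$ queries in total. For the names $y$ of the appropriate sort that occur in neither, the events "$y$ separates them" are independent, and each has probability at least $2^{-q}$. Consequently there is an oracle for which every such pair is separated by infinitely many names.

*Proof.* The tables $F[y]$ and $F'[y]$ differ on some combination of answers to at most $q$ queries. Each of these queries contains $y$, and its other names occur in the two abstractions. So different names $y$ involve disjoint sets of queries. The last claim holds almost surely, by the second Borel–Cantelli lemma, since there are only countably many pairs. ∎

Fix such an oracle $\omega$. By induction on types we define a *reflection* ${\uparrow}n\in[\![A]\!]$ of each neutral code, and a relation $s\rhd v$ between elements of $[\![A]\!]$ and value codes. Reflection is given by
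$$\begin{array}{ll}
\iota:& {\uparrow}n=n\\
1:&{\uparrow}n=()\\
A\times B:&{\uparrow}n=({\uparrow}\pi_1n,{\uparrow}\pi_2n)\\
A\Rightarrow B:&({\uparrow}n)(s)={\uparrow}(n\,v)\ \text{ if }s\rhd v,\ \text{ and arbitrary if there is no such }v\\
\Box_aA:&({\uparrow}n)(p)={\uparrow}\mathsf{unbox}(n,p)\\
A_1+A_2:&{\uparrow}n=\mathsf{in}_i({\uparrow}n.i)\ \text{ where }i=\omega(n)\\
\blacklozenge_aA:&{\uparrow}n=({\uparrow}n.1,[n.0]).
\end{array}$$
The relation $\rhd$ holds in exactly the following cases:

- $n\rhd\mathsf{up}\,n$ and $()\rhd()$;
- componentwise for pairs and injections;
- $(s,p)\rhd\mathsf{dia}(p,v)$ if $s\rhd v$;
- $s\rhd\lambda x.F$ if $s({\uparrow}y)\rhd F[y](\omega)$ for all but finitely many $y$;
- $s\rhd\mathsf{box}\,e.F$ if $s([y])\rhd F[y](\omega)$ for all but finitely many $y$.

As part of the same induction, we check that *each $s$ is related to at most one code*, so that reflection is well defined. If $s$ were related to two distinct abstractions, some separating name would lie outside both sets of exceptions. This would contradict the claim at the result type. The other types are immediate. We write $\mathsf{quote}(s)$ for the code related to $s$, when there is one.

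Define an environment $\rho_{W,u}\in[\![W,u]\!]$ in $\mathcal N$ as follows. A variable labelled $\ell$ receives ${\uparrow}\ell$. An incoming edge $w\to u$ labelled $d$ receives $(\rho_{W,w},[d])$.

**Proposition 9.** Let $W\vdash_uf\Downarrow c$, and put $s=[\![f]\!]\rho_{W,u}$. If $c$ is a neutral, then $s={\uparrow}c$. If $c$ is a value, then $s\rhd c$. If $c$ is a table, then $s\rhd c(\omega)$.

*Proof.* We use induction on the size of the derivation. For a path $p$ from $w$ to $u$ we have $[\![\hat p]\!]\rho_{W,u}=(\rho_{W,w},p)$. With this, all rules other than Case and the binders follow directly from the definitions.

In Case, let $i=\omega(n)$. By induction $g$ evaluates to ${\uparrow}n$, which is also the value of $c_i$ in the environment of $W+(n{=}i)$. So $\mathsf{case}_g(f_j)_j$ has the same value as $f_i$, and we apply the induction hypothesis to that branch.

For $\lambda x.f\Downarrow\lambda x.F$, let $y$ be any name of the sort of $x$ that occurs neither in $W$ nor in $\lambda x.F$. Exchanging $x$ and $y$ in the premise gives a derivation of the same size over $W+y$, with table $F[y]$. Its term evaluates to $s({\uparrow}y)$, so $s({\uparrow}y)\rhd F[y](\omega)$. The rule for $\mathsf{box}$ is treated in the same way, with $[y]$ in place of ${\uparrow}y$. ∎

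**Theorem 10 (Normalization).** For every signature and every closed term $t$, the code $\mathsf{norm}(t)=\mathsf{quote}\,[\![t]\!]_{\mathcal N}$ is defined, and $\vdash t\Downarrow\mathsf{norm}(t)$. The function $\mathsf{norm}$ is complete and adequate: for closed terms of the same type,
$$t\sim t'\iff[\![t]\!]_{\mathcal N}=[\![t']\!]_{\mathcal N}\iff\mathsf{norm}(t)=\mathsf{norm}(t').$$

*Proof.* Proposition 7 gives $\vdash t\Downarrow v$, and Proposition 9 gives $\mathsf{norm}(t)=v$. The two implications from left to right hold by definition. If the codes agree, then $t\sim t'$ by Lemma 4. ∎

## 4 Completeness, Decidability and Logical Applications

Theorem 10 shows that the single model $\mathcal N$ is complete for the equational theory. This section gives three further results.

**Decidability of the Equational Theory.** The oracle is needed only to prove that codes are invariants. It plays no part in computing them.

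**Theorem 11.** Suppose that the sets $L_a$ are recursively enumerable, as they are for any finite set of axioms. Then $\mathsf{norm}$ is computable and $\sim$ is decidable.

*Proof.* Enumerate closed derivations $\vdash f\Downarrow v$ together with equational proofs in $\mathcal F$, until a proof of $f=t$ appears. This happens by Proposition 7, and then $v=\mathsf{norm}(t)$ by Proposition 9. Equality of codes is decidable, so Theorem 10 applies. ∎

**Finite Models.** The proof of Proposition 9 uses only boundedly many names at a time. This allows us to truncate $\mathcal N$.

**Theorem 12.** For every signature, two terms are equivalent if and only if they are equal in all finite one-world models.

*Proof.* Let $t\not\sim t'$ be closed terms, with derivations $D,D'$ and codes $v\ne v'$. Let $k$ be the number of names occurring in the judgements of $D$ and $D'$. Let $N\geq1$ bound the lengths of the paths used in their rules.

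For large $m$, extend these $k$ names to a set $X$ that has exactly $m$ names of each of their sorts. Let $G$ be the group of sort-preserving permutations of $X$. Let $S$ consist of $X$ and the $G$-images of all labels and codes in the judgements of $D$ and $D'$. Then $|S|=O(m^k)$.

Choose an oracle at random. By Lemma 8, any two distinct abstractions of the same type in $S$ have at least $m-2k$ independent chances of being separated by a name in $X$. Each chance has probability at least some $\delta>0$ that does not depend on $m$. The probability of at most $2k$ successes decays exponentially in $m$, and there are $O(m^{2k})$ pairs. So for large $m$ there is an oracle for which each pair is separated by more than $2k$ names in $X$. Fix it.

Define a finite one-world model as follows.

- $[\![\iota]\!]$ consists of the neutrals of type $\iota$ in $S$ and an extra element $\bot$.
- $E_a$ consists of the $a$-lists over $S$ of length at most $N$ and an extra element $\bot$.
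- $\mu$ is concatenation, except that it returns $\bot$ if an argument is $\bot$ or the result is longer than $N$.

These operations are associative, because concatenation never shortens a list.

Define ${\uparrow}$ and $\rhd$ as before, with three changes. First, reflection uses $\bot$ for any neutral or list that is missing from the model, and at $\Box_a$ it returns an arbitrary value on the argument $\bot$. Second, $s\rhd v$ requires $v\in S$. Third, "all but finitely many $y$" becomes "all but at most $k$ names $y\in X$ of the appropriate sort". Since more than $2k$ names separate any two distinct abstractions in $S$, each element is again related to at most one code.

The proof of Proposition 9 now applies to every derivation $\pi D_0$, where $\pi\in G$ and $D_0$ is a subderivation of $D$ or $D'$. All of its labels and codes lie in $S$, and all of its paths lie in the sets $E_a$. At a binder with name $x$, we may take any $y\in X$ of the same sort outside the $\pi$-image of the original $k$ names. This replaces $\pi$ by $(x\ y)\pi\in G$, and there are at most $k$ exceptions.

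Thus $[\![t]\!]\rhd v$ and $[\![t']\!]\rhd v'$, so $[\![t]\!]\ne[\![t']\!]$. The converse is the definition of $\sim$. ∎

**Subformulas and Conservativity.** Normal forms over tree contexts have the property that Clouston's normal terms lack. They are also unaffected by additional axioms.

**Theorem 13.**

1. In a closed derivation of type $A$, the type of every variable and every judgement is a subformula of $A$.
2. Let $L$ and $L'$ be signatures on $M$ with $L_a\subseteq L'_a$ for all $a$. Two terms of the calculus for $L$ are equivalent in the calculus for $L'$ only if they are already equivalent in the calculus for $L$.

*Proof.* For part 1, the type of a neutral and the types of its arguments are subformulas of the type of its head variable. A new variable has as its type a subformula either of the type being introduced or of the type of a query. The claim follows by induction from the conclusion upwards.

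For part 2, a derivation for $L$ is also a derivation for $L'$ with the same code. Apply Theorem 10 to both signatures. ∎

For example, passing from IK to IS4 creates new proofs but identifies no old ones.

## 5 The Empty Type

We now add a type $0$, interpreted by an initial object, and again write $\sim$ for equality in all models. In a Cartesian closed category, any object that maps to an initial object is itself initial. We put $\neg A=A\Rightarrow0$ and $2=1+1$, with elements $\mathsf{tt}$ and $\mathsf{ff}$.

Without modalities, Scherer [18] proved that equivalence remains decidable and complete for finite sets. Neither statement extends to the whole class of calculi considered here.

### 5.1 Incompleteness of Possible-World Semantics

Fix a modality and consider the context
$$\Gamma\;=\;f:(\neg\iota\Rightarrow2)\Rightarrow2,\quad h:\neg\iota\Rightarrow\Box\neg\iota .$$
Let $b:2$ be the exclusive or of $f(\lambda y.\mathsf{tt})$ and $f(\lambda y.\mathsf{ff})$. We compare two terms of type $\Box(\iota\Rightarrow2)$:
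$$t=\mathsf{if}\ b\ \mathsf{then}\ \mathsf{box}(\lambda x.\mathsf{tt})\ \mathsf{else}\ \mathsf{box}(\lambda x.\mathsf{ff}),\qquad t'=\mathsf{box}(\lambda x.\mathsf{ff}).$$

**Theorem 14.** For every signature with at least one modality, $t$ and $t'$ are equal in all possible-world models, but $t\not\sim t'$.

*Proof.* In a presheaf category, $[\![\Gamma]\!]$ is the disjoint union of the subobject $Z$ on which $b=\mathsf{tt}$ and the subobject on which $b=\mathsf{ff}$. The terms agree on the latter.

The object $Z\times\iota\times\neg\iota$ is empty. So the two arguments of $f$ agree over $Z\times\iota$, and $b=\mathsf{ff}$ there. Since also $b=\mathsf{tt}$ there, $Z\times\iota$ is empty, and we obtain a morphism $Z\to\neg\iota$. Applying $h$ and transposing gives a morphism $\blacklozenge Z\to\neg\iota$. Hence $\blacklozenge Z\times\iota$ is empty, and there is only one morphism $Z\to\Box(\iota\Rightarrow2)$. So the terms agree on $Z$ as well.

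To separate the terms, we use a model in which one world records only truth values. Let $P$ be the poset on $w_0,w_1,w_2,w_3$ whose only strict inequalities are $w_0<w_1$ and $w_0<w_2$. Let $\mathcal C$ be the category of functors $X:P\to\mathbf{Set}$ for which $X(w_2)$ has at most one element. Since $w_2$ is maximal, $\mathcal C$ is closed under the finite products and exponentials of the functor category, and it contains the empty functor. Its coproducts are computed pointwise and then collapsed at $w_2$.

Define two endofunctors, each of which changes one component:
$$(\blacklozenge X)(w_3)=X(w_3)+X(w_0),\qquad(\Box Y)(w_0)=Y(w_0)\times Y(w_3).$$
The transition maps out of $(\Box Y)(w_0)$ use the first projection. A morphism $\blacklozenge X\to Y$ and a morphism $X\to\Box Y$ each amount to a morphism $X\to Y$ together with a function $X(w_0)\to Y(w_3)$. So $\blacklozenge\dashv\Box$. The first injection and the codiagonal make $\blacklozenge$ a monad. Interpreting every modality by this monad gives a model of any signature.

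Let $\iota$ be a singleton at $w_2$ and $w_3$, and empty elsewhere. Then $\neg\iota$ is inhabited exactly at $w_1$. Since $\Box\neg\iota$ is also inhabited at $w_1$, there is a value for $h$ at $w_0$. The constant-function map $2\to(\neg\iota\Rightarrow2)$ is bijective at $w_0$, $w_1$ and $w_2$, and its inverse is a value for $f$ at $w_0$.

In this environment $b=\mathsf{tt}$. The values of $t$ and $t'$ then differ in the factor $(\iota\Rightarrow2)(w_3)$, which has two elements. ∎

In particular, no possible-world model is an NbE model for IK, IT, IK4 or IS4 with both sums and the empty type.

### 5.2 Undecidability

The next proof adapts the undecidability argument for context-free grammar logics of Baldoni, Giordano and Martelli [3].

**Theorem 15.** There is a signature, generated by finitely many axioms, for which equivalence with the empty type is undecidable.

*Proof.* The accepting computations of a Turing machine, suitably encoded, form the intersection of two context-free languages [14]. Take a universal machine, and call these languages $C_1,C_2\subseteq\Sigma^*$. Let $\xi$ range over encodings of initial configurations, including the separator that ends them. No proper prefix of $\xi$ lies in $C_1\cap C_2$, and it is undecidable whether some extension of $\xi$ does.

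Take a context-free grammar over $\Sigma$ with nonterminals $S_1,S_2,U$ that generate $C_1,C_2,\Sigma^*$ respectively. Use its symbols as modalities and its productions as axioms. Writing $\mathsf{lock}_\xi$ for one lock per letter of $\xi$, put
$$\Gamma_\xi=y_1:\Box_{S_1}\iota,\ \ y_2:\Box_{S_2}\neg\iota,\ \ \mathsf{lock}_\xi,\ \ (z_c:\Box_U\neg\Box_c0)_{c\in\Sigma}.$$
We show that $\mathsf{tt}\sim\mathsf{ff}$ in $\Gamma_\xi$ if and only if some $\xi\tau$ lies in $C_1\cap C_2$.

Suppose that $\xi\tau\in C_1\cap C_2$. Unboxing $y_1$ and $y_2$ gives a term of type $0$ in $\Gamma_\xi,\mathsf{lock}_\tau$. If the last added lock is $\mathsf{lock}_c$, we remove it by boxing this term and applying the unboxed $z_c$ to the result. Repeating this gives $\Gamma_\xi\vdash0$, so $\mathsf{tt}\sim\mathsf{ff}$.

Otherwise, let $T$ be the set of prefixes and extensions of $\xi$ in $\Sigma^*$. It is disjoint from $C_1\cap C_2$. Families of sets indexed by $T$ form a model with
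$$(\blacklozenge_aX)(\tau)=\sum_{\tau=\tau'\sigma,\ \sigma\in L_a}X(\tau'),\qquad(\Box_aX)(\tau)=\prod_{\sigma\in L_a,\ \tau\sigma\in T}X(\tau\sigma),$$
and with $\theta$ given by concatenation. Let $\iota$ be inhabited exactly at the words of $C_1$. The types of $y_1$ and $y_2$ are then inhabited at the empty word. At every extension of $\xi$, each $\Box_c0$ is empty, so the types of the $z_c$ are inhabited at $\xi$. Thus $[\![\Gamma_\xi]\!]$ is inhabited at $\xi$, and $\mathsf{tt}\not\sim\mathsf{ff}$. ∎

## 6 Related and Further Work

**Fitch-Style Calculi.** The closest earlier work is [22], from which we take the use of proof-relevant possible worlds for NbE and the explicit accessibility premise. The rules for sums and $\blacklozenge$, and the semantics in adjunctions, are Clouston's [6]. Hu and Pientka [15] also normalize the four calculi, and Gratzer, Sterling and Birkedal [13] treat a dependently typed system for S4. These normalization results cover neither $\blacklozenge$ nor the full $\eta$-law for sums. Unlike the main results of [22], our proofs are not mechanized.

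**Other Modal Calculi.** Gratzer [12] proves normalization for multimodal type theory over general mode theories. Its modalities have a different eliminator, and its conversion does not include the $\eta$-laws considered here. Valliappan [21] uses cover semantics to normalize proofs in several modal logics with disjunction, obtaining the subformula property. Bernardy and Abel [5] give NbE for a linear calculus with general functorial modalities and no sum type.

Our signatures are those of context-free grammar logics [9]. Tree-shaped contexts are familiar from labelled and nested proof systems [19, 11], and the one-world interpretation is a simply typed form of the standard translation of modal logic.

**Sums.** Without modalities and the empty type, decidability is due to Ghani [10] and to Altenkirch et al. [2]. Completeness for sets is due to Dougherty and Subrahmanyam [7], extending Friedman's theorem [23]. The finite model property is due to Scherer [18], extending Statman's theorem [20].

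We have borrowed contexts with constraints from [7, 2], and the condition on bound names from [2]. Reducibility over covers follows the sheaf and cover-monad methods of [2, 1]. The random oracle is modelled on the probabilistic proof of extension axioms in finite model theory [8]. Our proofs do not rely on the earlier theorems about sums, and taking $M=\emptyset$ reproves them in the absence of the empty type.

**Possible-World Semantics with the Empty Type.** Kavvos [16] obtains a complete semantics for the calculus with sums and the empty type by using product-preserving presheaves. Theorem 14 shows that ordinary presheaves cannot give completeness.

**Further Questions.** It remains open whether equivalence is decidable for IK, IT, IK4 and IS4 with both sums and the empty type. Theorem 15 does not apply to these signatures, and Theorem 14 shows that a proof would need a larger class of models. Our signatures also do not include the axioms R and GL, or the idempotence of $\Box$.
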